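\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lbar}{\bar{\lambda}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Berk}{\mathrm{Berk}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Allcock--Kato plane via unit vectors modulo 7]{The Allcock--Kato fake projective plane\\ via unit vectors modulo 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Kato uniformized a fake projective plane by a lattice with
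torsion in $\PGL_3(\Q_2)$, and proved that no torsion-free lattice
gives the same surface. We give a short proof of their theorem,
including the homotopy type of the Berkovich space. The combinatorics
is reduced to two matrices and the three ways of writing $1$ as a sum
of three squares modulo~$7$.
\end{abstract}

\maketitle

\noindent
A fake projective plane over a field is a smooth, proper,
geometrically connected surface with ample canonical class, $P_g=q=0$
and $c_1^2=3c_2=9$. Mumford \cite{Mum} found the first one, as the
quotient of Drinfeld's upper half plane by a torsion-free lattice in
$\PGL_3(\Q_2)$, and Ishida and Kato \cite{IK} obtained two more in the
same way. The complex ones have since been classified \cite{PY,CS}.

Allcock and Kato \cite{AK} discovered that a certain lattice with
torsion also uniformizes a fake plane $X_L$. They showed that $X_L$ is
commensurable with Mumford's plane, and that its Berkovich space is
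homotopy equivalent to the presentation complex of $\Z/42$, so that
$X_L$ cannot come from a torsion-free lattice. (Lattices with torsion
have recently produced fake quadrics too \cite{MV}.) Their proof takes
the vertex orbits and stabilizers in the Bruhat--Tits building from
\cite{AKdense}, where these are derived from a Hermitian lattice with
isometry group $2\times L_3(2)$. Its longest part determines the
central fiber of a $16$-sheeted cover of $X_L$, with $16$ components,
$112$ double curves and $112$ triple points, and then divides the dual
complex by a dihedral group.

Our aim is to prove all these assertions about $X_L$ without either
step. The lattice is the stabilizer, in an arithmetic group $G$, of a
unit vector of $\F_7^3$ up to sign. We look at the building from the
vertex $\Z_2^3$, where $G$ acts by signed permutations. A cell of the
quotient is then specified by the squares of the coordinates of a unit
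vector, and one table with six columns, \eqref{eq-table}, gives all
the cells and their attaching maps. The central fiber and the group
$L_3(2)$ play no part.

The lattice, the reason that its torsion is harmless
(lemma~\ref{lem-free}), the passage to a $16$-sheeted cover to compute
invariants, and the idea of comparing Berkovich spaces are all due to
Allcock and Kato. The cell complex that we reach is also theirs; what
is new is the way of reaching it. We rely on two general theorems,
stated in section~\ref{sec-background}, which their proof uses as
well. No result of \cite{AK} or \cite{AKdense} is assumed.

\section{Background on $2$-adic uniformization}
\label{sec-background}

\noindent
Let $\cB$ be the building of $\PGL_3(\Q_2)$, a contractible
$2$-dimensional simplicial complex. Its vertices are the classes $[M]$
of $\Z_2$-lattices $M\subset\Q_2^3$ up to scale. There is a directed
edge $[M]\to[M']$ whenever $M'$ has index~$2$ in $M$. Any three
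mutually adjacent vertices span a triangle, whose edges form a
directed cycle, and $\PGL_3(\Q_2)$ preserves the directions. The link
of $[M]$ is the incidence graph of the lines and planes in $M/2M$. It
is connected and has $14$ vertices.

Let $\Omega$ be the Berkovich projective plane over $\Q_2$ with all
$\Q_2$-rational lines removed. A lattice in $\PGL_3(\Q_2)$ means a
discrete cocompact subgroup, that is, one with finite vertex
stabilizers and finitely many vertex orbits. A torsion-free lattice
therefore acts freely on $\cB$.

\begin{prop}[{Mustafin \cite{Mus}, Mumford \cite[\S1]{Mum}}]
\label{prop-mumford}
Let $\Gamma\subset\PGL_3(\Q_2)$ be a torsion-free lattice with $N$
orbits on the vertices of $\cB$. Then $\Gamma$ acts freely and
properly discontinuously on $\Omega$, and $\Omega/\Gamma$ is the
analytification of a smooth, geometrically connected, projective
surface $X_\Gamma$ over $\Q_2$. This surface has ample canonical
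class, $q=0$, $\chi(\cO_{X_\Gamma})=N$ and $c_1^2=3c_2=9N$.
\qed
\end{prop}

\begin{prop}[{Berkovich \cite{Be95}, \cite[\S5]{Be99}}]
\label{prop-berkovich}
For each finite extension $K$ of $\Q_2$ there is a
$\PGL_3(\Q_2)$-equivariant deformation retraction of
$\Omega\otimes K$ onto a copy of $\cB$.
\qed
\end{prop}

\section{Construction of the lattice and the plane}
\label{sec-construction}

\noindent
Put $\lambda=(-1+\sqrt{-7})/2$ and $\cO=\Z[\lambda]$, so that
$\lambda\lbar=2$. Embed $\cO$ in $\Z_2$ so that $\lbar$ is a unit.
Then $u=\lambda/\lbar$ satisfies $u\bar u=1$ and is a uniformizer of
$\Z_2$. Let $G\subset\PGL_3(\Q_2)$ be the group of unitary $3\times3$
matrices over $\cO[\frac12]$, modulo scalars. It contains the group
$S$ of signed permutations modulo $\pm1$, of order $24$. Let
$S_0\subset S$ be the subgroup of sign changes, and $D\subset S$ the
subgroup of order~$8$ that preserves the third coordinate axis. We
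need two more elements of $G$:
$$
t=\begin{pmatrix}1&0&0\\0&1&0\\0&0&u\end{pmatrix},
\qquad
h=\begin{pmatrix}1/\lbar&1/\lbar&0\\1/\lbar&-1/\lbar&0\\0&0&1\end{pmatrix}.
$$
In $G$ we have $h^2=\diag(u,u,1)=t^{-1}$. Also, $h$ normalizes $D$,
because it interchanges the generators $\diag(1,-1,1)$ and $(1\,2)$
by conjugation. Finally, fix a cyclic permutation $c$ of the three
coordinates and put $r=tc$. Then $r^3=\diag(u,u,u)=1$ in $G$.

Let $v$ and $w$ be the vertices represented by $\Z_2^3$ and by its
sublattice of vectors with even coordinate sum. These vertices, and a
variant of $h$, already appear in \cite{AKdense}.

\begin{lemma}
\label{lem-stabilizer}
The stabilizer of $v$ in $G$ is $S$, and $w\notin Gv$.
\end{lemma}

\begin{proof}
Let $g$ be a unitary matrix over $\cO[\frac12]$ fixing $v$. After
scaling by a power of $u$ it lies in $\GL_3(\Z_2)$, and so does
$\bar g=(g^{-1})^{T}$. Thus the entries of $g$ are integral at both
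primes above $2$, and lie in $\cO$. Since its columns have length~$1$,
it is a signed permutation.

Suppose $w=gv$ with $g\in G$. Since $S$ fixes $w$, we get
$g^{-1}Sg=S$. So $g$ normalizes the unique normal four-group $S_0$ of
$S\cong S_4$, and permutes the lines preserved by $S_0$, which are the
coordinate axes. Then $g\Z_2^3$ is spanned by vectors on the axes. The
even-sum lattice is not.
\end{proof}

The next lemma is proved by Kneser's method of neighbors. Its
statement about vertices is also contained in
\cite[Thm.~3.2]{AKdense} and its proof.

\begin{lemma}
\label{lem-orbits}
Every vertex of $\cB$ lies in $Gv$ or $Gw$, so $G$ is a lattice. The
$G$-orbits of edges and of triangles have the following
representatives, with the indicated setwise stabilizers.
$$
\begin{array}{lc@{\qquad}llc}
\text{edge}&\text{stabilizer}&\text{triangle}&\text{sides}&\text{stabilizer}\\
\hline
\tau\colon v\to tv & D & P=(hw,v,hv) & \alpha,\ \eta,\ h\beta & D\\
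\eta\colon v\to hv & D & Q=(v,hv,h^2v) & \eta,\ h\eta,\ t^{-1}\tau & D\\
\alpha\colon hw\to v & S & R=(v,rv,r^2v) & \tau,\ r\tau,\ r^2\tau & \langle S_0,r\rangle\\
\beta\colon v\to w & S & & &
\end{array}
$$
\end{lemma}

\begin{proof}
Each nonzero $a\in\F_2^3$ gives an edge leaving $v$, through the plane
$a^\perp$, and an edge entering $v$, through the line
$\langle a\rangle$. Call the number of nonzero coordinates of $a$ the
\emph{weight} of either edge. Since $S$ acts on $\F_2^3$ by permuting
coordinates, direction and weight classify the edges at $v$ up to $S$.
The other endpoints of representative edges are
$$
\begin{array}{c|ccc}
a&(0,0,1)&(1,1,0)&(1,1,1)\\
\hline
a^\perp&tv&hv&w\\
\langle a\rangle&t^{-1}v&h^{-1}v&hw
\end{array}
$$
This can be read from the matrices, using $t^{-1}=\diag(u,u,1)$ and
$h^{-1}=ht$. For the last entry, $h$ sends the basis
$(1,\pm1,0),(1,0,1)$ of the even-sum lattice to $(\lambda,0,0)$,
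$(0,\lambda,0)$, $(1/\lbar,1/\lbar,1)$, and these span
$2\Z_2^3+\Z_2(1,1,1)$. So each edge with an endpoint in $Gv$ is a
translate of $\tau$, $\eta$, $\alpha$ or $\beta$. Translates of $\tau$
have weight~$1$ at both ends, and translates of $\eta$ have weight~$2$
at both ends. By lemma~\ref{lem-stabilizer} the four edges are
inequivalent and have the stated stabilizers.

The relations $h^2=t^{-1}$ and $r^3=1$ show that $Q$ and $R$ are
triangles, and $P$ is visibly one. A triangle at $v$ is an inclusion
$\langle b\rangle\subset a^\perp$. Up to $S$ it is determined by the
weights of $b$ and $a$, and the possibilities are
$$
(3,2),\ (2,3);\qquad (1,2),\ (2,2),\ (2,1);\qquad (1,1).
$$
These occur at the corners of $P$, of $Q$ and of $R$ respectively. So
each triangle with a vertex in $Gv$ is a translate of one of these
three, and in particular has a second vertex in $Gv$. The link of $w$
is connected and contains $v$, so all its vertices lie in $Gv$. Hence
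$Gv\cup Gw$ is closed under passing to neighbors and contains every
vertex. It also follows that every edge and triangle meets $Gv$, so
the list is complete.

The types of their sides show that $P,Q,R$ are inequivalent and that
$G$ cannot rotate $P$ or $Q$. The stabilizers of these two therefore
lie in that of $\eta$, which is $D$, and $D$ does fix $hw$ and
$t^{-1}v$. The triangle $R$ is rotated by $r$. Its pointwise
stabilizer is the subgroup of $S$ fixing two distinct vectors of
weight~$1$, namely $S_0$.
\end{proof}

Now we reduce modulo $\theta=\sqrt{-7}$. The residue field is $\F_7$,
in which $\lambda=\lbar=3$. So there is a homomorphism from $G$ to the
projective orthogonal group $\PO_3(7)$ of the form $x^2+y^2+z^2$. Let
$\Phi$ be its kernel; note that $t\in\Phi$. Let $\cU$ be the set of
solutions of $x^2+y^2+z^2=1$ in $\F_7^3$, up to an overall sign, and
let $\Sigma\subset G$ be the stabilizer of $e=\pm(0,0,1)\in\cU$. This
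is the lattice that will uniformize $X_L$. It has torsion, since it
contains $D$.

The squares in $\F_7$ are $0,1,2,4$, and three of them can add up to
$1$ in just three ways:
$$
A\colon\ 0+0+1,\qquad B\colon\ 4+4+0,\qquad C\colon\ 2+2+4.
$$
These are the $S$-orbits on $\cU$, of sizes $3$, $6$ and $12$. Each
splits into two $D$-orbits according to the value of $z^2$. We number
the $D$-orbits as follows, writing $[i]$ for the $S$-orbit containing
orbit $i$, and $i^*$ for the image of orbit $i$ under $h$.
\begin{equation}
\label{eq-table}
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\
\hline
x^2,y^2;z^2&0,0;1&0,1;0&4,4;0&0,4;4&2,2;4&2,4;2\\
{[i]}&A&A&B&B&C&C\\
i^*&1&3&2&5&4&6
\end{array}
\end{equation}
To check the last row, recall that $h$ normalizes $D$ and that
$h^2\in\Phi$, so $h$ acts on the $D$-orbits as an involution. It
preserves $z^2$, so it fixes orbits $1$ and $6$. It sends $(0,y,z)$ to
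$(y/3,-y/3,z)$, whose squares are $4y^2,4y^2,z^2$, so $2^*=3$ and
$4^*=5$.

\begin{lemma}
\label{lem-congruence}
$G$ is transitive on $\cU$, so $[G:\Sigma]=21$. Moreover
$[\Sigma:\Phi]=16$, and $\Phi$ is torsion-free.
\end{lemma}

\begin{proof}
Transitivity is visible in \eqref{eq-table}. The stabilizer of $e$ in
$\PO_3(7)$ is the orthogonal group of $x^2+y^2$. It has order $16$,
because $x^2+y^2=1$ has eight solutions. The image of $D$ has
order~$8$ and does not contain the image of $h\in\Sigma$, so $\Sigma$
maps onto this stabilizer.

The last claim follows by a standard argument of Minkowski and Serre.
An element $g\in\Phi$ acts by conjugation on the $3\times3$ matrices
over $\cO[\frac12]$, as an operator congruent to $1$ modulo $\theta$.
Each eigenvalue $\zeta$ of this operator therefore satisfies
$\nu(\zeta-1)\geq\frac12$, where $\nu$ is a $7$-adic valuation on
$\Qbar$ with $\nu(7)=1$. But a root of unity $\zeta\neq1$ has
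$\nu(\zeta-1)\leq\frac16$. So if $g$ has finite order then the
operator is trivial, and $g=1$.
\end{proof}

The proof shows that $G$ maps onto $\PO_3(7)$, and that $\Sigma$ is
the preimage of a Sylow $2$-subgroup. Thus $G$, $\Phi$ and $\Sigma$
are the groups called $P\Gamma_L$, $\Phi_L$ and $\Sigma_L$ in
\cite{AK}, the last being defined there up to conjugacy. Put
$W=X_\Phi$. The group $\Sigma/\Phi$ acts on $\Omega/\Phi$, hence on
$W$ by GAGA, and the surface of Allcock and Kato is the projective
surface
$$
X_L=W/(\Sigma/\Phi).
$$

\begin{lemma}
\label{lem-free}
$\Sigma/\Phi$ acts freely on $W(\Qbar_2)=\Omega(\Qbar_2)/\Phi$.
\end{lemma}

\begin{proof}
We follow \cite{AK}. The stabilizer in $\Sigma$ of a point of
$\Omega(\Qbar_2)$ meets $\Phi$ trivially, so its order divides $16$.
If it is nontrivial then it contains an involution, represented by a
matrix $g$ whose square is a scalar $\kappa$. Since
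$\kappa^3=(\det g)^2$, this scalar is a square in $\Q_2$. The
eigenspaces of $g$ are therefore proper $\Q_2$-rational subspaces, and
$g$ fixes no point of $\Omega(\Qbar_2)$.
\end{proof}

\begin{theorem}
\label{thm-fake}
The surface $X_L$ is a fake projective plane over $\Q_2$.
\end{theorem}

\begin{proof}
The normal subgroup $\Phi$ has index $336$ in $G$ and acts freely on
$\cB$. So each of $Gv$, $G\alpha$ and $G\beta$ consists of
$336/24=14$ orbits of $\Phi$. The edges meeting $Gw$ are those of
$G\alpha\cup G\beta$, and each has exactly one endpoint there. As
every vertex lies on $14$ edges, $Gw$ consists of $28/14=2$ orbits of
$\Phi$. Thus proposition~\ref{prop-mumford} applies to $W$ with
$N=16$.

By lemma~\ref{lem-free}, $W\to X_L$ is an \'etale Galois cover of
degree $16$. So $X_L$ is smooth and geometrically connected, with
$\chi(\cO_{X_L})=1$ and $c_1^2=3c_2=9$. Its canonical class is ample
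because the pullback to $W$ is. Finally
$H^1(X_L,\cO_{X_L})=H^1(W,\cO_W)^{\Sigma/\Phi}=0$, so $q=0$ and
$P_g=\chi-1+q=0$.
\end{proof}

\begin{prop}
\label{prop-commensurable}
$\Sigma$ is commensurable with a conjugate of Mumford's lattice.
Hence $X_L$ and Mumford's plane have a common finite \'etale cover.
\end{prop}

\begin{proof}
By its definition in \cite{Mum}, Mumford's lattice has finite index in
the projective unitary group of a Hermitian $\cO[\frac12]$-module $M$
of rank~$3$, whose Gram matrix has $3$ on the diagonal and $\lbar$
above it. As noted in \cite[\S3.1]{Kato}, this is the Gram matrix of
$(\lambda,1,0)$, $(0,\lambda,1)$, $(u,0,\lambda)$. So we may regard
$M$ as a submodule of finite index in $\cO[\frac12]^3$. Each of these
two modules has only finitely many submodules and supermodules of a
given index, so their unitary groups are commensurable.
\end{proof}

\section{Distinctness from the planes of torsion-free lattices}
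\label{sec-distinctness}

\noindent
By the presentation complex of $\Z/42$ we mean a circle with one
$2$-cell attached by a map of degree $42$.

\begin{theorem}
\label{thm-distinct}
For every finite extension $K$ of $\Q_2$, the Berkovich space
$(X_L\otimes K)^{\Berk}$ is homotopy equivalent to the presentation
complex of $\Z/42$. Consequently there is no torsion-free lattice
$\Gamma\subset\PGL_3(\Q_2)$ with $X_\Gamma\cong X_L$ over $\Qbar_2$.
\end{theorem}

\begin{proof}
Since $W\to X_L$ is an \'etale Galois cover, the fibers of
$(W\otimes K)^{\Berk}\to(X_L\otimes K)^{\Berk}$ are the orbits of
$\Sigma/\Phi$. This is a continuous surjection of compact Hausdorff
spaces, hence a quotient map. So $(X_L\otimes K)^{\Berk}$ is
homeomorphic to $(\Omega\otimes K)/\Sigma$, which
deformation-retracts to $\cB/\Sigma$ by
proposition~\ref{prop-berkovich}. The first assertion now follows from
lemma~\ref{lem-42} below.

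An isomorphism $X_\Gamma\cong X_L$ over $\Qbar_2$ would be defined
over some finite extension $K$. But $(X_\Gamma\otimes K)^{\Berk}$
deformation-retracts to $\cB/\Gamma$, whose fundamental group is the
torsion-free group $\Gamma$, and not $\Z/42$.
\end{proof}

\begin{lemma}
\label{lem-42}
The presentation complex of $\Z/42$ is homotopy equivalent to
$\cB/\Sigma$.
\end{lemma}

\begin{proof}
Edges are directed and finite subgroups of $\Sigma$ are $2$-groups, so
an element of $\Sigma$ that preserves a simplex fixes it pointwise.
Thus $\cB/\Sigma$ is a CW complex whose cells are the $\Sigma$-orbits
of simplices. If $\sigma$ is a simplex with stabilizer $G_\sigma$,
give its translate $g\sigma$ the \emph{label}
$G_\sigma\,g^{-1}e\subset\cU$. Since $\Sigma g\mapsto g^{-1}e$ is a
bijection $\Sigma\backslash G\to\cU$, this identifies the
$\Sigma$-orbits in $G\sigma$ with the $G_\sigma$-orbits in $\cU$. If
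$\gamma\sigma'$ is a face of $\sigma$, and the label of $g\sigma$ is
represented by $s=g^{-1}e$, then the label of its face
$g\gamma\sigma'$ is represented by $\gamma^{-1}s$.

Apply this to the simplices of lemma~\ref{lem-orbits}, remembering
that $t$ acts trivially on $\cU$ and $r$ acts as $c$. The orbits of
$\langle S_0,r\rangle$ on $\cU$ are again $A,B,C$, because each triple
of squares has a repeated entry. We obtain vertices $A,B,C$ from $Gv$,
edges $\alpha_Y,\beta_Y$ and a triangle $R_Y$ for each
$Y\in\{A,B,C\}$, and cells $\tau_i,\eta_i,P_i,Q_i$ for
$i=1,\dots,6$. The only other cells are the vertices coming from $Gw$.
The edge $\tau_i$ is a loop at $[i]$, the edge $\eta_i$ runs from
$[i]$ to $[i^*]$, and the boundaries are
\begin{gather*}
\partial P_i=\alpha_{[i]}\,\eta_i\,\beta_{[i^*]},
\qquad
\partial Q_i=\eta_i\,\eta_{i^*}\tau_i,\\
\partial R_A=\tau_1\tau_2^2,\qquad
\partial R_B=\tau_3\tau_4^2,\qquad
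\partial R_C=\tau_5\tau_6^2.
\end{gather*}
The last three come from moving each entry of a triple of squares into
the third position in turn.

In the cyclic order $P_1,P_2,P_5,P_6,P_4,P_3$, consecutive triangles
share the edges
$\alpha_A,\beta_B,\alpha_C,\beta_C,\alpha_B,\beta_A$. So these six
triangles form a hexagon with these six edges as spokes, and all of
$Gw$ maps to its center. No other cell is attached to the center or
the spokes. We may therefore regard the hexagon as a single $2$-cell,
attached along
$$
\eta_1^{-1}\eta_2\,\eta_5^{-1}\eta_6\,\eta_4^{-1}\eta_3.
$$

Contract the tree $\eta_2\cup\eta_4$, which joins $A$ to $B$ to $C$.
If a $2$-cell runs over some edge exactly once, we can delete both and
substitute for that edge in the other boundaries, without changing the
homotopy type. Use $Q_i$ in this way to eliminate $\tau_i$, for each
$i$. There remain four loops $\eta_1,\eta_3,\eta_5,\eta_6$, with $R_C$,
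$R_B$, the hexagon and $R_A$ attached along
$$
\eta_5^{-1}\eta_6^{-4},\qquad
\eta_3^{-1}\eta_5^{-2},\qquad
\eta_1^{-1}\eta_5^{-1}\eta_6\eta_3,\qquad
\eta_1^{-2}\eta_3^{-2}.
$$
The first three cells successively eliminate $\eta_5=\eta_6^{-4}$,
$\eta_3=\eta_6^{8}$ and $\eta_1=\eta_6^{13}$. The fourth is then
attached to the circle $\eta_6$ along $\eta_6^{-42}$.
\end{proof}

\begin{remark}
For distinctness alone, a deep theorem can replace
lemma~\ref{lem-42}. By Armstrong's theorem \cite{Arm},
$\pi_1(\cB/\Sigma)$ is the quotient of $\Sigma$ by the subgroup
generated by the elements that have fixed points in $\cB$. This normal
subgroup contains $D$. Margulis's normal subgroup theorem
\cite[Ch.~IV]{Mar} says that a nontrivial normal subgroup of a lattice
in $\PGL_3(\Q_2)$ has finite index. So $\pi_1(\cB/\Sigma)$ is finite,
whereas $\pi_1(\cB/\Gamma)=\Gamma$ is infinite. The proof above does
not use this argument.
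\end{remark}

\begin{thebibliography}{99}

\bibitem{AKdense}
D.~Allcock and F.~Kato,
\emph{The densest lattices in $\PGL_3(\Q_2)$},
Adv. Math. (2013); arXiv:1105.1860.

\bibitem{AK}
D.~Allcock and F.~Kato,
\emph{A fake projective plane via $2$-adic uniformization with torsion},
Tohoku Math. J. (2) \textbf{69} (2017), 221--237; arXiv:1411.1140.

\bibitem{Arm}
M.~A. Armstrong,
\emph{The fundamental group of the orbit space of a discontinuous group},
Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{Be95}
V.~G. Berkovich,
\emph{The automorphism group of the Drinfeld half-plane},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1127--1132.

\bibitem{Be99}
V.~G. Berkovich,
\emph{Smooth $p$-adic analytic spaces are locally contractible},
Invent. Math. \textbf{137} (1999), 1--84.

\bibitem{CS}
D.~Cartwright and T.~Steger,
\emph{Enumeration of the $50$ fake projective planes},
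C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 11--13.

\bibitem{IK}
M.-N. Ishida and F.~Kato,
\emph{The strong rigidity theorem for non-Archimedean uniformization},
Tohoku Math. J. (2) \textbf{50} (1998), 537--555.

\bibitem{Kato}
F.~Kato,
\emph{Arithmetic structure of Mumford's fake projective plane},
arXiv:math/9907116.

\bibitem{Mar}
G.~A. Margulis,
\emph{Discrete subgroups of semisimple Lie groups},
Springer, 1991.

\bibitem{MV}
J.~Mendel and A.~Vdovina,
\emph{Non-archimedean uniformization of fake quadrics},
arXiv:2611.37261.

\bibitem{Mum}
D.~Mumford,
\emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$},
Amer. J. Math. \textbf{101} (1979), 233--244.

\bibitem{Mus}
G.~A. Mustafin,
\emph{Nonarchimedean uniformization},
Math. USSR Sbornik \textbf{34} (1978), 187--214.

\bibitem{PY}
G.~Prasad and S.-K. Yeung,
\emph{Fake projective planes},
Invent. Math. \textbf{168} (2007), 321--370;
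addendum, \textbf{182} (2010), 213--227.

\end{thebibliography}

\end{document}
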